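\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Compact K\"ahler contact varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact K\"ahler contact variety with rational singularities is obtained from a projectivized tangent bundle $\bP T_Y$ and a Fano contact variety by minimal coupling, with $Y$ a compact K\"ahler manifold. We also show that a non-Moishezon contact manifold of Fujiki class is a projectivized tangent bundle over the smooth locus of its rational quotient.
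\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \'Smiech \cite{Smi}, a \emph{contact variety} is an irreducible normal complex space $X$ of dimension $2n+1$ with rational singularities, equipped with a line bundle $L$ and a form
\[
\theta\in H^0(X_{\reg},\Omega^1_X\otimes L)
\]
such that $\theta\wedge(d\theta)^n$ has no zeros. Then $-K_X=(n+1)L$, so $X$ has canonical Gorenstein singularities. It is \emph{Fano} if it is compact and $L$ is ample. The standard examples are the following.
\begin{itemize}
\item The projectivized tangent bundle $\bP T_Y$ of a complex manifold $Y$.
\item The normalization of a projectivized nilpotent orbit closure in a semisimple Lie algebra. This is Fano. The minimal orbit of a simple Lie algebra gives its \emph{adjoint variety}.
\end{itemize}

The smooth compact K\"ahler case is now understood. A projective contact manifold is Fano or of the form $\bP T_Y$ by \cite{KPSW,Dem}, and the Fano ones are adjoint varieties by \cite{OAI,HLW} (see also \cite{Fu}). Liu \cite{Liu} proved that a non-projective one is of the form $\bP T_Y$, extending the three-dimensional result of \cite{Pet}.

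For singular varieties much less is known. \'Smiech classified the projective threefolds. In higher dimension he left open the structure of Mori contractions, including the existence of birational ones \cite[\S\,3.1]{Smi}. The obstacle is that the Ionescu--Wi\'sniewski inequality, on which \cite{KPSW} and \cite{Liu} rest, is not available on singular spaces.

We remove the smoothness assumption in all dimensions. The answer involves a third construction, which combines the two above. By a \emph{contact cone} we mean either a point or the affine cone
\[
N=\Spec\bigoplus_{k\geq 0}H^0(F,L_F^k)
\]
over a Fano contact variety $(F,L_F)$. It is a symplectic variety with a $\bC^*$-action. Let $G=\Aut(N)$ be the group of its equivariant symplectic automorphisms. For a principal $G$-bundle $P$ over a manifold $Y$, the Hamiltonian reduction $(T^*P\times N)/\!\!/G$ is the minimal coupling space of Sternberg and Weinstein \cite{Ste,Wei78}. Locally over $Y$ it is $T^*Y\times N$, and its $\bC^*$-fixed locus is $Y$. We put
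\[
X(Y,P,N)=\bigl(((T^*P\times N)/\!\!/G)\setminus Y\bigr)/\bC^*;
\]
see \S\,\ref{ss.coupling} for details. This is $\bP T_Y$ if $N$ is a point, and it is $F$ if $Y$ is a point. Otherwise it is a locally trivial bundle over $Y$ whose fiber is the cone over $F$ with vertex $\bP^{\dim Y-1}$.

\begin{thm}\label{thm.main}
Let $X$ be a compact K\"ahler contact variety of dimension at least three. Then $X$ is isomorphic, as a contact variety, to $X(Y,P,N)$ for a compact K\"ahler manifold $Y$, a contact cone $N$ and a principal $\Aut(N)$-bundle $P\to Y$.

Conversely, for any such data with $Y$ and $N$ not both points, $X(Y,P,N)$ is a compact K\"ahler contact variety. It is projective if and only if $Y$ is.
\end{thm}

In fact every Mori contraction of a contact variety has this form (Theorem~\ref{thm.local}), which answers \'Smiech's question. In the non-projective case $N$ occurs as a transversal singularity of $X$, so it is determined by local data. The first statement below contains Liu's theorem.

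\begin{cor}\label{cor.main}
Let $X\cong X(Y,P,N)$ be a non-projective compact K\"ahler contact variety.
\begin{enumerate}
\item If $\dim\Sing X\leq 2$, then $X\cong\bP T_Y$.
\item If $\Sing X$ is non-empty and smooth, then $N$ is the closure of the minimal nilpotent orbit of a simple Lie algebra.
\item If $X$ is singular with quotient singularities, then $N=(\bC^2)^r/\Gamma$ for a subgroup $\Gamma\subset\{\pm1\}^r$ containing $-1$.
\end{enumerate}
\end{cor}

The bound in (1) is optimal: take a non-projective K\"ahler surface $Y$ and $N=\bC^2/\pm1$.

For smooth $X$ the same method weakens the K\"ahler assumption. The next result was known in dimension three, in a stronger form \cite{FP}.

\begin{thm}\label{thm.fujiki}
Let $X$ be a compact contact manifold of Fujiki class and of dimension at least three. Assume that $X$ is not rationally connected; this holds if $X$ is not Moishezon. Let $h\colon X\dashrightarrow T$ be its maximally rationally connected quotient, and let $T^\circ\subset T_{\reg}$ be a dense Zariski open set over which $h$ is a proper submersion.

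Then $h^{-1}(T^\circ)\cong\bP T_{Y^\circ}$ as contact manifolds over $T^\circ$, for a proper submersion $Y^\circ\to T^\circ$. In particular, $X$ is contact bimeromorphic to $\bP T_Y$ for a compact K\"ahler manifold $Y$.
\end{thm}

Two questions remain open here. Theorem~\ref{thm.main} reduces the classification to Fano contact varieties, but we do not classify the singular ones. Theorem~\ref{thm.fujiki} does not describe $X$ over $T\setminus T^\circ$.

The proofs take place on the symplectic cone over $X$. In place of dimension estimates for rational curves we use two things: arcs transverse to the contact distribution, and the Hamiltonian flows of functions on the base. The arcs exclude birational contractions. The flows give a product decomposition near any point where the base lies in a single symplectic stratum, in the spirit of \cite{Wei83,Kal}. The main work is to show that this happens at every point.

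For that step we study limits of projective spaces in a cycle space, as in \cite{KPSW,HN,Liu}, and adapt the isotropy argument for contact lines in \cite{Keb}. The Hamiltonian vector fields also appear in \cite{KPSW,Liu}. The existence of a contraction on a non-projective $X$ comes from the recent preprint \cite{HX}.

Projectivizations are taken in Grothendieck's sense, and relative spectra are analytic. We write $\Delta$ for a small disc and $\Delta^*=\Delta\setminus\{0\}$. An \emph{arc} is a holomorphic map from $\Delta$.

\section{Symplectic cones}

\subsection{Strata}

We use the following theorem of Kebekus and Schnell \cite[Corollary 1.8, Theorem 1.11 and \S\,14]{KS}. A holomorphic form on the regular locus of a space with rational singularities extends to any resolution. It also has a pull-back under any holomorphic map from a space with rational singularities, even if the image lies in the singular locus. This pull-back extends the usual one and is compatible with composition and with $d$.

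A \emph{symplectic space} is a normal space $Z$ with rational singularities and a symplectic form $\omega$ on $Z_{\reg}$. For a holomorphic function $a$ we define $H_a$ by $\iota_{H_a}\omega=da$, and we set $\{a,b\}=H_b(a)$. By normality, $H_a$ is a vector field on all of $Z$. On a cotangent bundle with $\omega=\sum dp_i\wedge dy_i$ we have $\{p_i,y_j\}=\delta_{ij}$, and the flow of $H_{f(y)}$ is translation by multiples of $df$.

Put $Z_0=Z$ and $Z_{i+1}=\Sing Z_i$. The \emph{strata} of $Z$ are the connected components of the sets $Z_i\setminus Z_{i+1}$. Every vector field is tangent to them.

\begin{lem}[\cite{Kal}]\label{lem.strata}
The pull-back $\omega_\Lambda$ of $\omega$ to a stratum $\Lambda$ is symplectic, and $\iota_{H_a}\omega_\Lambda=da|_\Lambda$. The boundary of $\Lambda$ is a union of strata of smaller dimension.
\end{lem}

\begin{proof}
We recall why this holds for analytic spaces. The local flow $\varphi(s,z)$ of $H_a$ satisfies $\varphi^*\omega=\omega+ds\wedge da$ on the regular locus. Pulling back to $\Delta\times\Lambda$ gives the formula. The differentials $da$ span $T^*\Lambda$, so $\omega_\Lambda$ is non-degenerate and Hamiltonian flows act locally transitively on $\Lambda$. These flows preserve the boundary of every stratum, which gives the last assertion.
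\end{proof}

We call $Z$ \emph{homogeneous} if it has a $\bC^*$-action for which $\omega$ has weight one. Let $E$ be the generating vector field and put $\lambda=\iota_E\omega$, so that $\omega=d\lambda$. The action map pulls $\lambda$ back to $t\lambda$ on $\bC^*\times Z$. Hence
\begin{equation}\label{eq.scale}
(u\cdot g)^*\lambda=u\,g^*\lambda
\end{equation}
for every holomorphic map $g$ from a manifold to $Z$ and every invertible function $u$. In particular, the pull-back of $\lambda$ under an equivariant map has weight one and vanishes along orbits. On a stratum this gives $\lambda_\Lambda=\iota_E\omega_\Lambda$.

For a contact variety $X$, let $M$ be the total space of $L^{-1}$ minus the zero section. It is a homogeneous symplectic space, where $\lambda$ is the tautological form defined by $\theta$. Sections of $L^k$ are the functions of weight $k$ on $M$, and the Poisson bracket lowers weights by one. Conversely, the base of a homogeneous symplectic space that is a principal $\bC^*$-bundle is a contact variety \cite[Theorem 2.5]{Smi}.

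\subsection{Transverse arcs}

\begin{lem}\label{lem.arc}
\mbox{}
\begin{enumerate}
\item Let $z$ be a point of a homogeneous symplectic space $Z$ that is not fixed by $\bC^*$, and let $W\subset Z$ be a dense Zariski open set. Then there is an arc $\gamma$ with $\gamma(0)=z$ and $\gamma(\Delta^*)\subset W$ such that $\gamma^*\lambda$ does not vanish at $0$.
\item Let $X$ be a contact variety. Let $\gamma\colon\Delta^*\to M$ be holomorphic and tend to the zero section, and assume that its projection to $X$ extends to an arc. Then $\gamma^*\lambda$ extends holomorphically and vanishes at $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Lambda$ be the stratum of $z$. Since $E(z)\neq0$, Lemma~\ref{lem.strata} gives a function $a$ with $\lambda_\Lambda(H_a)\neq0$ at $z$. Let $\varphi$ be its flow, and let $\delta$ be an arc centered at $z$ that meets $W$. Put $g(s,t)=\varphi(s,\delta(t))$. The form $g^*\lambda$ is holomorphic, and restriction to $t=0$ shows that it is non-zero at the origin. Take for $\gamma$ the restriction of $g$ to a general line through the origin.

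(2) Write $\gamma=u\cdot\gamma_1$, where $\gamma_1$ is an arc in $M$ and $u(0)=0$, and apply \eqref{eq.scale}.
\end{proof}

\subsection{Minimal coupling}\label{ss.coupling}

\begin{lem}\label{lem.cone}
Let $X$ be a contact variety and let $\pi\colon X\to Y$ be a projective surjective morphism with connected fibers onto a normal space. Assume that $L$ is $\pi$-ample and $\dim Y<\dim X$. Put
\[
\cR=\bigoplus_{k\geq0}\pi_*L^k,\qquad Z=\Spec_Y\cR=M\sqcup Y.
\]
Then $Z$ is a homogeneous symplectic space, and $\{\cR_j,\cR_k\}\subset\cR_{j+k-1}$, where $\cR_{-1}=0$.
\end{lem}

\begin{proof}
The space $Z$ is normal and $Y$ has codimension at least two in it. So $\omega$ extends to a symplectic form on $Z_{\reg}$. The form $\lambda$ is holomorphic on the regular locus of the total space of $L^{-1}$, which has rational singularities and is a proper modification of $Z$. Thus $\omega^{n+1}$ generates $K_Z$ and is holomorphic on a resolution. It follows that $Z$ has canonical, hence rational, singularities.

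The last assertion holds because $L^{-1}$ has no sections on a general fiber of $\pi$.
\end{proof}

In particular, a contact cone $N=\Spec B$ is a homogeneous symplectic space. All Hamiltonian vector fields vanish at its vertex $o$, because $\{B,B\}\subset\bigoplus_{k>0}B_k$. So $\{o\}$ is a stratum, and $o$ is a singular point unless $N=\{o\}$.

The group $G=\Aut(N)$ is the linear algebraic group of graded Poisson automorphisms of $B$. Its Lie algebra is $B_1$. Indeed, a degree-preserving Poisson derivation $\xi$ preserves $\lambda$, so $\xi=\{\lambda(\xi),\cdot\}$; and a function of weight one with zero Hamiltonian field vanishes.

A principal $G$-bundle $P$ over a manifold $Y$ amounts to a sheaf $\cA$ of graded Poisson $\cO_Y$-algebras that is locally isomorphic to $\cO_Y\otimes B$. Let $\cT$ be the sheaf of degree-preserving $\bC$-linear Poisson derivations of $\cA$. This is the Atiyah algebra of $P$, and it fits into an exact sequence
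\[
0\longrightarrow\cA_1\longrightarrow\cT\longrightarrow T_Y\longrightarrow0.
\]
Give $\cT$ degree one and set
\begin{equation}\label{eq.coupling}
\cR_P=\cA\otimes_{\Sym\cA_1}\Sym\cT.
\end{equation}
The bracket of $\cA$ extends to $\cR_P$ by $\{\xi,a\}=\xi(a)$ and $\{\xi,\eta\}=[\xi,\eta]$ for $\xi,\eta\in\cT$ and $a\in\cA$.

The spectrum of $\cR_P$ is the reduction $(T^*P\times N)/\!\!/G$. A local trivialization of $P$ identifies it with $T^*Y\times N$, compatibly with the bracket and the grading. The action of $\bC^*$ is free outside $Y$. So the quotient $X(Y,P,N)$ is a contact variety of dimension $2\dim Y+\dim N-1$. It is projective over $Y$, and its contact line bundle is relatively ample.

\section{Contractions of contact varieties}

This section proves the following statement, in which nothing is assumed compact or K\"ahler.

\begin{thm}\label{thm.local}
Let $X$ be a contact variety and let $\pi\colon X\to Y$ be a projective surjective morphism with connected fibers onto a normal space. Assume that $-K_X$ is $\pi$-ample and that $\pi$ is not an isomorphism. Then $Y$ is smooth, and $X\cong X(Y,P,N)$ as contact varieties over $Y$, for some contact cone $N$ and some principal $\Aut(N)$-bundle $P$.
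\end{thm}

\subsection{Bimeromorphic contractions}

\begin{prop}\label{prop.fiber-type}
We have $\dim Y<\dim X$.
\end{prop}

\begin{proof}
Suppose that $\pi$ is bimeromorphic, and choose $y\in Y$ whose fiber has positive dimension. After shrinking $Y$ around $y$, the relative canonical model $X^+\to Y$ of $X$ exists by \cite[Theorem 1.2]{Fujino}. It has canonical singularities, and an open subset of $X^+$ with complement of codimension at least two is identified with an open subset of $X$. For sufficiently divisible $j>0$, the sections of $\pi_*\cO_X(jK_X)$ generate the line bundle $\cO_{X^+}(jK_{X^+})$.

Let $L^+$ be the reflexive transform of $L$, so that $K_{X^+}=-(n+1)L^+$. Put
\[
M^+=\Spec_{X^+}\bigoplus_{k\in\bZ}(L^+)^{[k]}.
\]
Locally over $X^+$, this is the quotient of $\bC^*\times V$ by a finite cyclic group, where $V$ is the index one cover associated with $L^+$. Hence $M^+$ has rational singularities. Outside codimension two it is an open subset of $M$. So $M^+$ is a homogeneous symplectic space, and it has no fixed points.

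Pick $z\in M^+$ over $y$. There are $k>0$ and a section $\sigma$ of $L^{-k}$ near $\pi^{-1}(y)$ whose associated function on $M^+$ is non-zero at $z$. On the other hand, $\sigma$ vanishes on $\pi^{-1}(y)\subset X$, because this fiber is covered by curves on which $L$ has positive degree.

By Lemma~\ref{lem.arc}(1), there is an arc $\gamma$ in $M^+$ centered at $z$ such that $\gamma(\Delta^*)$ lies in the common open subset of $M$ and $M^+$, and $\gamma^*\lambda$ is non-zero at $0$. By properness, the projection of $\gamma|_{\Delta^*}$ to $X$ extends to an arc centered in $\pi^{-1}(y)$. Lift that arc to an arc $\gamma_1$ in $M$, and write $\gamma=u\cdot\gamma_1$ on $\Delta^*$. Since $\sigma$ has weight $-k$,
\[
u^k=\frac{\sigma\circ\gamma_1}{\sigma\circ\gamma}\longrightarrow0\qquad\text{at the origin.}
\]
So $\gamma$ tends to the zero section of $L^{-1}$. This contradicts Lemma~\ref{lem.arc}(2).
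\end{proof}

\subsection{Local splitting}

From now on, $\cR$ and $Z$ are as in Lemma~\ref{lem.cone}, and $m=\dim Y$. The case $m=0$ of Theorem~\ref{thm.local} is a tautology, so we assume $m\geq1$. Let $\cA\subset\cR$ be the graded Poisson subalgebra of elements that commute with $\cR_0=\cO_Y$.

\begin{lem}\label{lem.split}
Let $y$ be a smooth point of $Y$ such that some neighborhood of $y$ in $Y$ lies in a single stratum $\Lambda$ of $Z$. Then there is a contact cone $N=\Spec B$ such that, over a neighborhood of $y$,
\[
Z\cong T^*Y\times N,\qquad \cA\cong\cO_Y\otimes B,
\]
compatibly with the brackets and the gradings.
\end{lem}

\begin{proof}
Let $f_1,\dots,f_m$ be coordinates centered at $y$. Their differentials are independent on $T_yY\subset T_y\Lambda$. By Lemma~\ref{lem.strata}, the vectors $H_{f_j}(y)$ are independent.

For homogeneous $a\in\cR$, the value $\{a,f_j\}(y)$ is zero unless $a$ has degree one. So there are $p_1,\dots,p_m\in\cR_1$ for which the matrix $(\{p_i,f_j\})$ is invertible at $y$. Its entries lie in $\cO_Y$, which is Poisson commutative, so we can arrange that $\{p_i,f_j\}=\delta_{ij}$.

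The derivations $\{\cdot,f_j\}$ of $\cR$ commute and lower the degree, and their common kernel is $\cA$. Taylor's formula gives
\[
\cR=\cA[p_1,\dots,p_m].
\]
By the Jacobi identity, $\{p_i,p_j\}\in\cA_1$ and the operators $\nabla_i=\{p_i,\cdot\}$ preserve $\cA$. They define a connection on each coherent sheaf $\cA_k$, which is therefore locally free.

We now make the $p_i$ commute. Suppose that $p_1,\dots,p_{r-1}$ already commute with all the $p_j$. For $j>r$, solve the linear differential equation
\[
\nabla_ra_j=-\{p_r,p_j\},\qquad a_j|_{\{f_r=0\}}=0,
\]
in $\cA_1$. For $i<r$, the section $\nabla_ia_j$ is killed by $\nabla_r$ and vanishes on $\{f_r=0\}$, so it is zero. Replacing $p_j$ by $p_j+a_j$ completes the induction step.

The connection is now flat. On a polydisc we get $\cA=\cO_Y\otimes B$, where $B$ is the graded Poisson algebra of flat sections. It is finitely generated, being a quotient of the fiber of $\cR$ at $y$, and $B_0=\bC$. Thus $Z=T^*Y\times N$ with $N=\Spec B$.

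As a factor of $Z$, the variety $N$ is a homogeneous symplectic space, and $\bC^*$ acts freely outside its vertex. If $N$ is not a point, then $F=(N\setminus\{o\})/\bC^*$ is a Fano contact variety, and $N$ is the cone over $F$ by normality.
\end{proof}

\subsection{Limits of projective spaces}

\begin{prop}\label{prop.stratum}
The space $Y$ is smooth and is contained in one stratum of $Z$.
\end{prop}

\begin{proof}
The question is local on $Y$, so we may assume that $X$ is embedded in the product of $Y$ and a projective space. Let $\Lambda$ be the stratum containing the general point of $Y$, and put $Y^\circ=Y_{\reg}\cap\Lambda$.

Lemma~\ref{lem.split} applies at every point of $Y^\circ$ and identifies $\Lambda$ locally with $T^*Y\times\{o\}$. So $\dim\Lambda=2m$, and the part of $\Lambda$ over $Y^\circ$ is $T^*Y^\circ$, via the map $df_y\mapsto\exp(H_f)(y)$. Put
\[
X^\flat=(\Lambda\setminus Y)/\bC^*\subset X.
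\]
This is a contact manifold, Zariski open in its closure $X'$. Over $Y^\circ$ we have $(X',L)=(\bP T_{Y^\circ},\cO(1))$.

Let $Y'$ be the normalization of the closure of $Y^\circ$ in the relative Chow space of $(m-1)$-cycles. Let $U$ be the normalization of the universal family over $Y'$. We obtain proper maps
\[
\beta\colon Y'\to Y,\qquad \phi\colon U\to Y',\qquad \rho\colon U\to X',
\]
where $\beta$ is projective, and $\beta$ and $\rho$ are bimeromorphic. Write $C_w$ for the cycle corresponding to $w\in Y'$.

\medskip
\noindent\emph{Step 1. Each $C_w$ is irreducible of multiplicity one, and its normalization is $\bP^{m-1}$, with $L$ pulling back to $\cO(1)$.}

The first assertion follows from $L^{m-1}\cdot C_w=1$. Choose an arc in $Y'$ centered at $w$ and mapping $\Delta^*$ to $Y^\circ$, and normalize the induced family over $\Delta$. The central fiber has degree one, so it is irreducible and generically reduced. It is reduced because the total space is normal.

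By semicontinuity, $L$ has at least $m$ independent sections on this fiber. A polarized variety of dimension $m-1$ and degree one with $m$ independent sections is $(\bP^{m-1},\cO(1))$ by \cite[Theorem 1.1]{Fujita}. The central fiber is finite and birational over $C_w$, so it is the normalization of $C_w$.

\medskip
\noindent\emph{Step 2. Each $C_w$ meets $X^\flat$.}

The normalization map lifts to an equivariant map $g\colon\bC^m\setminus\{0\}\to M$ with finite fibers. The form $g^*\lambda$ has weight one, so it has constant coefficients. It also vanishes along orbits, so it is zero.

Thus the image of $g$ is generically an isotropic submanifold of dimension $m$ in the stratum containing its general point. That stratum has dimension at least $2m$ and lies in the closure of $\Lambda$. By Lemma~\ref{lem.strata} it is $\Lambda$.

\medskip
\noindent\emph{Step 3. The map $\rho$ is an isomorphism over $X^\flat$.}

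By Zariski's Main Theorem it suffices to prove that $\rho$ is finite there. Otherwise some point $x\in X^\flat$ lies on a non-constant one-parameter family of cycles $C_w$. Over a general small disc in the parameter curve, the normalization of this family is $\Delta\times\bP^{m-1}$, and it has a section mapping to $x$. After choosing a trivialization, we get an equivariant map
\[
g\colon\Delta\times(\bC^m\setminus\{0\})\longrightarrow\overline\Lambda
\]
and a vector $e\neq0$ such that $g(w,e)$ is a point of $\Lambda$ independent of $w$.

By Step 2, $g^*\lambda=\ell_w(v)\,dw$, where $\ell_w$ is a linear function of $v\in\bC^m$. Hence $g^*\omega=d\ell_w\wedge dw$. Near $(w,e)$ the map $g$ takes values in the manifold $\Lambda$, and its differential at $(w,e)$ kills $\partial_w$. Therefore the differential of $\ell_w$ vanishes at $e$, and $\ell_w=0$ by linearity.

So $g^*\omega=0$. But $g$ has generic rank $m+1$, since the cycles vary. This is impossible in the symplectic manifold $\Lambda$ of dimension $2m$.

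\medskip
\noindent\emph{Step 4. The space $Y'$ is smooth, and $(U,\rho^*L)\cong(\bP T_{Y'},\cO(1))$.}

Since $C_w$ has multiplicity one and $Y'$ is normal, a general local projection identifies the universal family, near a general point of $C_w$, with an open subset of $Y'\times\bC^{m-1}$. In particular, the fibers of the equidimensional map $\phi$ are irreducible and birational to the cycles $C_w$. By Steps 2 and 3, $U$ is smooth at a general point of every fiber. Hence $Y'$ is smooth.

Let $U^\flat\subset\rho^{-1}(X^\flat)$ be the open set where $\phi$ is a submersion. It contains $\phi^{-1}(Y^\circ)$ and is dense in every fiber. So its complement has codimension at least two.

On $U^\flat$ the contact form vanishes along the fibers of $\phi$ and therefore defines a surjection
\[
\phi^*T_{Y'}\longrightarrow\rho^*L.
\]
The resulting map $U^\flat\to\bP T_{Y'}$ preserves the contact forms, so it is a local isomorphism. By normality the homomorphism above extends to $U$.

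On the normalization $\bP^{m-1}$ of any fiber, this homomorphism gives $m$ sections of $\cO(1)$ that define a generically \'etale map. They are linearly independent, so they have no common zero. We obtain a morphism $U\to\bP T_{Y'}$ that is finite and bimeromorphic, hence an isomorphism.

\medskip
\noindent\emph{Step 5. The map $\beta$ is an isomorphism.}

Otherwise it contracts an irreducible curve $\Gamma$ to a point $y$. By Step 4, $T_{Y'}|_\Gamma$ is nef.

Let $f\in\cO_{Y,y}$ be non-zero, and let $k$ be the multiplicity of $\beta^*f$ at a general point of $\Gamma$. The $k$-jet of $\beta^*f$ gives a non-zero section of $\Sym^k\Omega^1_{Y'}$ on the normalization of $\Gamma$. The dual of this bundle is nef, so the section has no zeros. Thus $\beta^*f$ has the same multiplicity at all points of $\Gamma$.

Fix $w\in\Gamma$. As $\beta$ is projective, there is a meromorphic function near $\beta^{-1}(y)$ that is holomorphic and zero at $w$, but does not vanish identically on $\Gamma$. As $\beta$ is bimeromorphic, this function equals $\beta^*(f_1/f_2)$ with $f_1,f_2\in\cO_{Y,y}$. The multiplicities of $\beta^*f_1$ and $\beta^*f_2$ then agree at a general point of $\Gamma$ and differ at $w$, a contradiction.

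\medskip
\noindent\emph{Step 6. Conclusion.}

We now know that $Y$ is smooth. The map $\rho$ induces a homomorphism $\cR\to\Sym T_Y$, that is, a map $T^*Y\to Z$ over $Y$.

For a local function $f$ on $Y$, the field $H_f$ is locally nilpotent on $\cR$, so its flow is complete. The map $T^*Y\to Z$ intertwines translation by $df$ with $\exp(H_f)$, since it does so over $Y^\circ$.

These translations act transitively on each fiber $T^*_yY$, and the flows preserve $\Lambda$. By Step 2 some point of $T_y^*Y$ maps into $\Lambda$. Hence the origin does as well, which means that $y\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local}]
By Propositions \ref{prop.fiber-type} and \ref{prop.stratum}, Lemma~\ref{lem.split} applies at every point of $Y$. As $Y$ is connected, $\cA$ is locally isomorphic to $\cO_Y\otimes B$ for a single contact cone $N=\Spec B$. It therefore defines a principal $\Aut(N)$-bundle $P$.

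The $\cO_Y$-linear map $\cR_1\to\cT$ given by $p\mapsto\{p,\cdot\}|_{\cA}$ is an isomorphism, as the local splitting shows. Its inverse and the inclusion $\cA\subset\cR$ give a homomorphism $\cR_P\to\cR$ of graded Poisson algebras, with $\cR_P$ as in \eqref{eq.coupling}. By the local splitting again, it is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We use two results on compact K\"ahler spaces.
\begin{itemize}
\item (Demailly \cite{Dem}.) Let $\vartheta$ be a holomorphic $1$-form with values in a line bundle $A$ on a compact K\"ahler manifold. If $A^{-1}$ is pseudoeffective, then $\vartheta\wedge d\vartheta=0$.
\item (Hacon--Xie \cite[Theorem 1.4 and the remark after it]{HX}.) Let $X$ be a compact K\"ahler klt space and $\kappa$ a K\"ahler class such that $K_X+\kappa$ is nef. Then there is a projective contraction $\pi\colon X\to Y$ onto a normal compact K\"ahler space such that $-K_X$ is $\pi$-ample and $K_X+\kappa$ is the pull-back of a K\"ahler class.
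\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The form $\theta$ extends to a K\"ahler resolution of $X$, and $\theta\wedge d\theta\neq0$ because $n\geq1$. By Demailly's theorem, $K_X=-(n+1)L$ is not nef.

We can therefore scale a K\"ahler class $\kappa$ so that $K_X+\kappa$ is nef but not K\"ahler. The associated contraction $\pi\colon X\to Y$ is not an isomorphism. Theorem~\ref{thm.local} shows that $Y$ is a compact K\"ahler manifold and that $X\cong X(Y,P,N)$.

Conversely, $X(Y,P,N)$ is a contact variety that is projective over $Y$. So it is K\"ahler if $Y$ is compact K\"ahler, and projective if $Y$ is projective. If it is projective, then the K\"ahler manifold $Y$ is Moishezon, hence projective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
The manifold $Y$ is not projective, so $m=\dim Y\geq2$. The locus $T^*Y\times\{o\}$ defines a copy of $\bP T_Y$ in $X$. Along it, $X$ is locally isomorphic to $\bC^{2m-1}\times N$.

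(1) If $N$ is not a point, then $o$ is a singular point of $N$, so $\dim\Sing X\geq2m-1\geq3$.

(2) The set $\Sing N$ is smooth at $o$, so it is a stratum near $o$. Since $\{o\}$ is a stratum, the singularity is isolated. Thus $N$ is the cone over a Fano contact manifold. This manifold is $\bP^1$, the adjoint variety of $\mathfrak{sl}_2$, or else it is an adjoint variety by \cite{OAI,HLW}.

(3) Since $\bC^{2m-1}\times N$ has a quotient singularity, $\Gamma=\pi_1(N_{\reg})$ is finite and the corresponding finite cover $V\to N$ is smooth. The field $E$ lifts to $V$, commutes with $\Gamma$ and has positive rational weights. So $V$ is a vector space on which both act linearly. The symplectic form pairs the weights $a$ and $1-a$.

The flow of $E$ at time $2\pi i/a$ fixes the vectors of weight $a$. As $\bC^*$ acts freely on $N\setminus\{o\}$, it follows that $1/a\in\bZ$. Likewise $1/(1-a)\in\bZ$, so every weight is $1/2$. The flow at time $2\pi i$ then shows that $-1\in\Gamma$.

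If $\zeta$ is an eigenvalue of an element of $\Gamma$, then $\zeta^2\in\bC^*$ fixes a point of $N\setminus\{o\}$, so $\zeta=\pm1$. Hence $\Gamma$ is an elementary abelian $2$-group. Its joint eigenspaces are symplectic and mutually orthogonal, which gives the stated form.
\end{proof}

\section{Proof of Theorem \ref{thm.fujiki}}

Let $X$ be as in Theorem~\ref{thm.fujiki}. Demailly's theorem, applied on a K\"ahler modification, shows that $K_X$ is not pseudoeffective. So $X$ is uniruled by \cite[Theorem 1.1]{Ou}. The general fiber of $h$ thus has positive dimension. It is rationally connected, hence Moishezon \cite{Cam}. Also $\dim T>0$ by assumption.

Fix a small ball $D\Subset T^\circ$ and a coordinate function $f$ defined near $\overline D$. Until the last two paragraphs of this section, we replace $X$ by $h^{-1}(D)$. The vector field $H=H_f$ on $M$ has weight $-1$ and no zeros.

Free rational curves in the fibers have positive degree on $L$, so $L^{-1}$ has no sections. Hence $f$ commutes with all functions from $D$, and $H$ defines a map $L\to T_{X/D}$. This map is non-zero because $df\wedge\theta\not\equiv0$. So it defines a foliation by curves.

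\begin{lem}\label{lem.lines}
There is a family of curves $\cC\to Q$, with $Q$ irreducible and proper over $D$ and with $\cC\to X$ bimeromorphic, whose general member is the closure of a leaf. Over a dense Zariski open subset of $Q$, the normalization of $\cC$ is a $\bP^1$-bundle on whose fibers $L$ has degree one. There the pull-back of $M$ is a rank two vector bundle minus its zero section, and $H$ lifts to translation along a nowhere vanishing section $e$.
\end{lem}

\begin{proof}
Take a general fiber of $h$ and a projective modification of it. A general free rational curve in the fiber avoids any given subset of codimension two. It therefore gives a movable curve on the modification, on which the tangent sheaf of the foliation has positive degree.

By \cite[Theorem 1.1]{CP}, a rank one foliation with this property has algebraic leaves, and the closure of a general leaf is rational. The cycle space of a compact manifold of Fujiki class has countably many components, each compact and of Fujiki class \cite{Fujiki}. This gives the family $\cC\to Q$.

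A general member is free, so its degree $d$ on $L$ is positive. Vector fields lift to normalizations, so $H$ lifts to the normalized cone $(\bC^2\setminus\{0\})/\mu_d$ over that member. On $\bC^2\setminus\{0\}$, its coefficients are homogeneous holomorphic functions of degree $1-d$. Hence $d=1$ and the coefficients are constant.
\end{proof}

Consider the vector field $V=E-H$ on $M$. It satisfies $\iota_V\omega=\lambda-df$ and $\mathcal L_V\omega=\omega$. It vanishes at the image of $e$.

\begin{lem}\label{lem.source}
The image of $e$ lies in a connected component $S$ of the zero set of $V$ that is a Lagrangian submanifold of $M$. The map $S\to D$ is a proper submersion. There is an isomorphism $\Phi$ over $D$ from a neighborhood of the graph of $df$ in $T^*S$ onto a neighborhood of $S$ in $M$ that preserves $\lambda$.
\end{lem}

\begin{proof}
Near a general point $\xi\in M$, let $q_\epsilon(\xi)\in M$ be the image of $\epsilon\xi+e$, computed in the plane of Lemma~\ref{lem.lines} that contains $\xi$. This is holomorphic in $(\xi,\epsilon)$, including at $\epsilon=0$.

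For $\epsilon\neq0$ we have $q_\epsilon(\xi)=\exp(H)(\epsilon\xi)$, so $q_\epsilon^*\omega=\epsilon\omega$. The Jacobian determinant of $q_\epsilon$ therefore vanishes to order $n+1$ at $\epsilon=0$. It follows that $q_0$ has rank at least $n+1$. So the image of $e$ lies in an irreducible component $S$ of the zero set of $V$ with $\dim S\geq n+1$.

At any zero of $V$, its linear part $A$ satisfies
\[
\omega(Au,v)+\omega(u,Av)=\omega(u,v).
\]
Thus $\ker A$ is isotropic, and the zero scheme has Zariski tangent spaces of dimension at most $n+1$. So $S$ is a Lagrangian submanifold and a connected component of the zero set. The same identity shows that $A$ induces the identity on the normal bundle of $S$.

By Poincar\'e's linearization theorem with parameters, a neighborhood of $S$ has a canonical retraction onto $S$, and $V$ is the radial field on its fibers. The form $\iota_V\omega$ has weight one for $V$ and kills $V$. In linearizing coordinates it is therefore $\sum p_i\,dy_i$, where the $y_i$ are coordinates on $S$ and the $p_i$ are linear on the fibers. This identifies $\iota_V\omega$ with the tautological form near the zero section of $T^*S$; compare the characterization of cotangent bundles in \cite{GS}.

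The map to $D$ is invariant under $V$, so it factors through the retraction, and $S\to D$ is a submersion. Translation by $df$ now gives $\Phi$.

Finally, $df$ has no zeros, so the projection to $X$ embeds $\{\lambda=df\}$ as the closed set $\{df\wedge\theta=0\}$. Hence $S$ is proper over $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fujiki}]
A general member of $\cC$ meets the image of $S$ in $X$ exactly at the point given by $e$. So the retraction extends to a meromorphic map $X\dashrightarrow S$. The form $\theta$ vanishes on its fibers, and therefore lifts it to a meromorphic map $X\dashrightarrow\bP T_S$.

Near $S$ this lift is induced by $\Phi^{-1}$. It maps a general leaf closure birationally onto a line meeting the section $[df]$. Distinct general leaves go to distinct lines, since this can be checked near $S$. So the lift is bimeromorphic.

Let $W\subset T^*S\setminus S$ be the cone over the Zariski open set on which the inverse map is a local isomorphism. Then $\Phi$ extends to an equivariant map $W\to M$ that preserves $\lambda$ and intertwines translation by $df$ with the flow of $H$. We claim that $W=T^*S\setminus S$.

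Fix a Hermitian norm on $L^{-1}$. Its derivative along $H$ is invariant under positive scalings, so there is a constant $c>0$ with the following property. The flow of $H$ from $\eta\in M$ exists for $|s|<\|\eta\|/c$, and
\begin{equation}\label{eq.lipschitz}
\bigl|\,\|\exp(sH)\eta\|-\|\eta\|\,\bigr|\leq c|s|.
\end{equation}

Suppose that $\xi_0\in T^*S\setminus S$ is not in $W$. Then $\xi_0$ is not proportional to $df$. The line $\xi_0+\bC\,df$ meets $W$ far from the origin, so $\xi_0+\epsilon\,df\in W$ for all small $\epsilon\neq0$. We must have
\[
\|\Phi(\xi_0+\epsilon\,df)\|\leq c|\epsilon|,
\]
since otherwise the flow of $H$ would extend $\Phi$ to a neighborhood of $\xi_0$.

For $\xi\in W$ close enough to $\xi_0$, continuity gives $\|\Phi(\xi+\epsilon\,df)\|\leq2c|\epsilon|$. Then \eqref{eq.lipschitz} gives $\|\Phi(\xi)\|\leq3c|\epsilon|$. Hence $\|\Phi(\xi)\|\to0$ as $\xi\to\xi_0$ in $W$.

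Choose an arc $\gamma$ centered at $\xi_0$ as in Lemma~\ref{lem.arc}(1). The projection of $\Phi\circ\gamma$ to $X$ extends to an arc, because $\bP T_S\dashrightarrow X$ is meromorphic. But $(\Phi\circ\gamma)^*\lambda=\gamma^*\lambda$ is non-zero at $0$, which contradicts Lemma~\ref{lem.arc}(2). This proves the claim. The map $\bP T_S\to X$ is thus a proper bimeromorphic local isomorphism, hence an isomorphism.

The fibration obtained in this way does not depend on $f$. Indeed, if $f'$ is another choice, then $H_{f'}$ acts on $T^*S$ by translation along $df'$. So the construction for $f'$ returns the same fibration. The local fibrations therefore glue to $h^{-1}(T^\circ)\cong\bP T_{Y^\circ}$.

The fibers of $\bP T_{Y^\circ}\to Y^\circ$ have trivial normal bundle. So $Y^\circ$ is a dense Zariski open subset of a component of the cycle space of the original compact manifold $X$, and the universal family over this component is bimeromorphic to $X$. The component is compact and of Fujiki class \cite{Fujiki}. Any K\"ahler model $Y$ of it gives the last assertion.
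\end{proof}

\end{document}
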